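\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The critical value function of the divide and color model\\ up to the bond threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the divide and color model on a graph $G$, the clusters of Bernoulli bond percolation with parameter $p$ are independently colored black with probability $r$. Let $r_c^G(p)$ be the threshold for an infinite black component. B\'alint, Beffara and Tassion proved that $r_c^{\Z^2}$ is continuous on $[0,1/2)$.

We prove that $r_c^G$ is continuous on $[0,p_c^G)$ for every quasi-transitive graph, and locally Lipschitz there for $\Z^d$ in every dimension $d\ge2$. Both facts come from a stochastic domination between different values of $p$. We also prove that $r_c^{\Z^2}(p)\to1/2$ as $p\uparrow1/2$, as conjectured by Beffara and Camia, with a polynomial rate.
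\end{abstract}

\section*{Introduction}

H\"aggstr\"om's divide and color (DaC) model \cite{Hag} is a dependent site percolation on a graph $G=(\mathcal V,\mathcal E)$. It has two parameters $p,r\in[0,1]$ and is sampled in two steps.
\begin{itemize}
\item Each edge is open with probability $p$, independently of the others. The components of the open subgraph are the \emph{bond clusters}.
\item Each bond cluster independently receives one color: black with probability $r$, and white otherwise.
\end{itemize}
We write $\mu^G_{p,r}$ for the law of the coloring. A black path is a path of $G$ with black vertices; its edges need not be open. The \emph{critical value} $r_c^G(p)\in[0,1]$ is the threshold in $r$ above which an infinite black path has positive probability.

The model is monotone in $r$ but not in $p$, since merging two clusters can turn black vertices white. B\'alint, Beffara and Tassion \cite{BBT} proved that $r_c^G$ is continuous at $p=0$ when $G$ has bounded degree and, as their main result, that $r_c^{\Z^2}$ is continuous on $[0,1/2)$. The latter proof relies on the planar duality theorem of \cite{BCM}. They also built a graph of bounded degree on which $r_c^G$ jumps strictly below the bond threshold $p_c^G$.

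\subsection*{Statement of the results}

Let $C_x$ be the bond cluster of $x$ and $\nu_p$ the law of the edges, and put
\[
p_T^G=\sup\{p:\ \textstyle\sup_x\nu_p[|C_x|]<\infty\}.
\]
For quasi-transitive graphs, $p_T^G=p_c^G$ \cite{AB,AV}. Our first result says that below $p_T^G$ any change of $p$ is outweighed by a proportional increase of $r$.

\begin{Theorem}\label{dom}
Let $G$ have bounded degree, let $p_0<p_T^G$ and let $a\in(0,1/2)$. There is $K<\infty$ such that, for all $p,p'\in[0,p_0]$ and $r,r'\in[a,1-a]$,
\[
r'-r\ge K|p'-p|\quad\Longrightarrow\quad\mu^G_{p,r}\le_{\rm st}\mu^G_{p',r'}.
\]
\end{Theorem}

This yields continuity without planarity, amenability or symmetry.

\begin{Theorem}\label{cont}
If $G$ is infinite and has bounded degree, then $r_c^G$ is continuous on $[0,p_T^G)$, and Lipschitz on every compact subinterval on which $r_c^G<1$. In particular:
\begin{itemize}
\item[a)] for every quasi-transitive graph, $r_c^G$ is continuous on $[0,p_c^G)$;
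\item[b)] for every $d\ge2$, $r_c^{\Z^d}$ is locally Lipschitz on $[0,p_c^{\Z^d})$.
\end{itemize}
\end{Theorem}

The example of \cite{BBT} shows that $p_T^G$ cannot be replaced by $p_c^G$ in the first sentence. Theorem~\ref{cont} is a locality statement for site percolation on the graph of bond clusters. That graph is random and has unbounded degrees, so the locality theorem for transitive graphs \cite{EH} does not apply to it.

It remains to understand the end of the interval. On $\Z^2$ one has $r_c(p)\ge1/2$ for $p<1/2$, $r_c(1/2)=1$, and $r_c(p)=0$ for $p>1/2$ \cite{BCM}. Beffara and Camia conjectured that the left limit at $1/2$ equals $1/2$; see Conjecture~``strictly decreasing with limit $1/2$'' in the last section of \cite{BBT2}.

\begin{Theorem}\label{limit}
There are $c>0$ and $K<\infty$ such that, for all $p<1/2$,
\[
\tfrac12\le r_c^{\Z^2}(p)\le\tfrac12+K\left(\tfrac12-p\right)^c .
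\]
\end{Theorem}

The conjecture in \cite{BBT2} also asserts strict monotonicity and includes the hexagonal lattice. We prove neither of these. At $p=1/2$, the scaling limit of the model was derived from conformal invariance in \cite{KL}; our proof does not use conformal invariance. Further results on the planar model appear in Tassion's thesis \cite{Tas}, which we have not been able to consult. We know of no published proof of the limit in Theorem~\ref{limit}, and of no earlier rate.

Section~\ref{defs} fixes notation and states the results we quote. Section~\ref{secdom} proves Theorems~\ref{dom} and~\ref{cont}. Section~\ref{seclim} deduces Theorem~\ref{limit} from a threshold estimate, proved there, and from an estimate on white circuits, proved in Section~\ref{seccirc}.

\section{Definitions and notation}\label{defs}

Graphs are countable and may have multiple edges, but no loops. We order the vertices, take $\eta$ with law $\nu_p$ and independent Bernoulli($r$) variables $(\kappa_v)$, and give $v$ the color $\kappa_{\min C_v}$, where $1$ means black. Stochastic domination $\le_{\rm st}$ and the words increasing and decreasing refer to the order in which black exceeds white. The configurations $\eta^e$ and $\eta_e$ are $\eta$ with the edge $e$ opened and closed respectively. On $\Z^2$ we write $\Lambda_n=[-n,n]^2\cap\Z^2$.

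Besides Russo's formula and the BK inequality, we use the following results.

\begin{itemize}
\item[(R1)] If $\sup_x\nu_p[|C_x|]<\infty$, then $\sup_x\nu_p[e^{\lambda|C_x|}]\le2$ for some $\lambda>0$. This follows from the tree-graph inequalities \cite{AN}.
\item[(R2)] Let $\Ent(Y)=\mathbb E[Y\log Y]-\mathbb E[Y]\log\mathbb E[Y]$. Every Bernoulli law on $\{0,1\}$ satisfies $\Ent(v^2)\le\frac12(v(1)-v(0))^2$ \cite{DS}.
\item[(R3)] A finite-range dependent site percolation on $\Z^2$ percolates if its marginals are close enough to $1$, in terms of the range only \cite{LSS}.
\item[(R4)] The measure $\mu^G_{p,r}$ is positively associated \cite{Hag}.
\item[(R5)] For each $\varrho\ge1$ there is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property \cite{KT}. For every positively associated bond percolation on $\Z^2$ invariant under the lattice symmetries, and every $m$, the probabilities of crossing $[-\varrho m,\varrho m]\times[-m,m]$ in the long and short directions satisfy $P_{\rm long}\ge\psi(P_{\rm short})$.
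\item[(R6)] If a randomized algorithm determines a Boolean function $f$ of finitely many independent variables, then $\operatorname{Var}f\le\sum_i\delta_i\operatorname{Inf}_i$ \cite{OSSS}. Here $\delta_i$ is the probability that variable $i$ is revealed, and $\operatorname{Inf}_i$ is the probability that resampling it changes $f$.
\end{itemize}

We also need Kesten's near-critical estimates for bond percolation on $\Z^2$ \cite{Kes}; see \cite{Nol} for the formulation with inhomogeneous parameters. For $p\in[1/4,1/2)$, let $L=L(p)$ be the characteristic length, that is, the first scale at which the probability of crossing a square falls below a fixed small constant. The following hold with absolute constants $c,K$.

\begin{itemize}
\item[(K1)] For $10\le s\le10L$, an annulus with radii $s$ and $2s$ contains an open circuit around its hole with probability at least $c$. The same holds for dual circuits. Hence, for $10\le s\le t\le L$, an annulus with radii $s,t$ lacks either kind of circuit with probability at most $K(s/t)^c$.
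\item[(K2)] $\nu_p(\Lambda_L\leftrightarrow\partial\Lambda_{kL})\le Ke^{-ck}$ for all $k\ge1$.
\item[(K3)] Let $\pi(s)$ be the critical probability of four alternating arms from an edge to distance $s$. For $s\le L$, under any product measure with parameters in $[p,1-p]$, this event has probability at most $K\pi(s)$. Moreover $c\le(1-2p)L^2\pi(L)\le K$ and $\pi(L)\ge c\,\pi(s)(s/L)^{2-c}$. Consequently
\begin{equation}\label{kesten}
(1-2p)s^2\pi(s)\le K(s/L)^c\qquad\text{and}\qquad L\ge c(1-2p)^{-1/2}.
\end{equation}
\end{itemize}

\section{Stochastic domination and continuity on $[0,p_T)$}\label{secdom}

We first deduce Theorem~\ref{cont} from Theorem~\ref{dom}. Throughout this section, $\Delta$ bounds the degrees.

\paragraph{Proof of Theorem~\ref{cont}.}
Fix $p_0<p_T^G$ and $a<1/4$, and let $\rho_a(p)$ be the point of $[2a,1-2a]$ nearest to $r_c^G(p)$. Take $p,p'\le p_0$ with $K|p-p'|<a$. If $\rho_a(p)<1-2a$, then black percolates at $(p,r)$ for $r$ slightly above $\rho_a(p)$, and hence also at $(p',r+K|p-p'|)$. Therefore $\rho_a(p')\le\rho_a(p)+K|p-p'|$. This bound is trivial if $\rho_a(p)=1-2a$. So $\rho_a$ is Lipschitz on $[0,p_0]$. Since $|\rho_a-r_c^G|\le2a$, the function $r_c^G$ is continuous there.

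Let $\chi=\sup_x\nu_{p_0}[|C_x|]$. An infinite black path from $x$ yields, for every $k$, a chain of $k$ distinct black bond clusters starting with $C_x$, each adjacent to the next. By the BK inequality this has probability at most $(r\chi\Delta)^k$. Thus $r_c^G\ge1/(\chi\Delta)$ on $[0,p_0]$. On a compact interval where $r_c^G<1$, we therefore have $r_c^G=\rho_a$ for small $a$.

For b) it remains to see that $r_c^{\Z^d}(p)<1$ when $p<p_c^{\Z^d}$. Tile a coordinate plane with squares of side $n$. Call a square good if it is black and all bond clusters meeting it have diameter less than $n$. Taking $n$ large and then $r$ close to $1$, (R1) and (R3) show that good squares percolate. \qed

\medskip

Theorem~\ref{dom} follows from a differential inequality of Aizenman--Grimmett type \cite{AG}, valid here for all increasing functions.

\begin{Proposition}\label{diff}
Let $G$ be finite, $0<p\le1-a$ and $r\in[a,1-a]$. Suppose that $\nu_p[e^{\lambda|C_x|}]\le2$ for all $x$. There is $K=K(\Delta,a,\lambda)$ such that every increasing function $f$ satisfies
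\[
|\partial_p\,\mu^G_{p,r}[f]|\le K\,\partial_r\,\mu^G_{p,r}[f].
\]
\end{Proposition}

\paragraph{Proof of Theorem~\ref{dom}.}
Decrease $a$ so that $p_0\le1-a$. By (R1), Proposition~\ref{diff} applies with a single $\lambda$ to all $p\in(0,p_0]$ and all finite subgraphs of $G$. Integrating along the segment from $(p,r)$ to $(p',r')$ gives the domination on these subgraphs. Since all bond clusters are finite, the colorings converge pointwise along an exhaustion of $G$, and the domination passes to the limit. \qed

\medskip

The derivative in $r$ counts pivotal clusters, whereas the derivative in $p$ is controlled by their total size. So we must show that a typical pivotal cluster is small, although $f$ may bias the bond configuration heavily. We need two lemmas. The first sums entropy along an exploration, a device used in \cite{DM,Hut}.

\begin{Lemma}\label{entropy}
Under the assumptions of Proposition~\ref{diff}, every vertex $x$ and every function $u\ge0$ of $\eta$ satisfy
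\[
\lambda\,\nu_p[|C_x|u^2]\le\nu_p[u^2]+\tfrac12\sum_e\nu_p\big[\one_{\{e\text{ has an endpoint in }C_x\}}(u(\eta^e)-u(\eta_e))^2\big].
\]
\end{Lemma}

\paragraph{Proof.}
Explore $C_x$ by revealing, one at a time, the edges with an endpoint already known to lie in $C_x$. Let $\mathcal F_j$ be the information after $j$ steps, let $Y_j=\nu_p[u^2\mid\mathcal F_j]$, and let $Y$ be the final value. Then $\Ent(Y)$ is the sum over $j$ of the expected conditional entropies of $Y_j$ given $\mathcal F_{j-1}$. If step $j$ reveals $e$, then by (R2) and the triangle inequality in $L^2$, this conditional entropy is at most
\[
\tfrac12\Big(\nu_p[u(\eta^e)^2\mid\mathcal F_{j-1}]^{1/2}-\nu_p[u(\eta_e)^2\mid\mathcal F_{j-1}]^{1/2}\Big)^2\le\tfrac12\,\nu_p\big[(u(\eta^e)-u(\eta_e))^2\mid\mathcal F_{j-1}\big].
\]
Hence $\Ent(Y)$ is at most the last term in the statement. The exploration determines $|C_x|$, so the variational formula for entropy gives
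\[
\lambda\,\nu_p[|C_x|u^2]=\lambda\,\nu_p[|C_x|Y]\le\Ent(Y)+\nu_p[Y]\log\nu_p[e^{\lambda|C_x|}].\qquad\qed
\]

The second lemma is deterministic. Let $C$ be a finite connected graph. A \emph{bridge} is an edge whose removal splits $C$ into two sides, and a \emph{$k$-bridge} is a bridge with more than $k$ vertices on each side. Let $\beta_k(C)$ be the number of $k$-bridges. For $y\in C$, put
\[
H_C(y)=\sum_{e\text{ bridge of }C}\frac1{|\text{side of $e$ containing }y|}.
\]
Each bridge contributes exactly $2$ to $\sum_yH_C(y)$, so
\begin{equation}\label{Hsum}
\sum_{y\in C}H_C(y)\le2|C|.
\end{equation}
For a bridge $e=\langle y',y''\rangle$ with sides $C'\ni y'$ and $C''\ni y''$, put $h_C(e)=\min(H_{C'}(y'),H_{C''}(y''))$.

\begin{Lemma}\label{bridges}
Let $k=J^2$ with $J\ge2$ an integer, and let $\varepsilon_k=4/J+(2\log J)^{-1/2}$. Then
\[
\beta_k(C)\le\varepsilon_k\Big(|C|+\sum_{e\text{ bridge}}h_C(e)\Big).
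\]
\end{Lemma}

\paragraph{Proof.}
Let $n=|C|$ and assume $\beta_k(C)>0$. Deleting the $k$-bridges splits $C$ into pieces, which the $k$-bridges join into a tree. Each leaf piece has more than $k$ vertices. So the tree has at most $n/k$ leaves, and it decomposes into at most $2n/k$ paths whose internal nodes have degree two. Call a $k$-bridge \emph{central} if its path contains at least $J$ further edges on each side of it. At most $4Jn/k=4n/J$ of the $k$-bridges are not central. Let $m$ be the number of central ones.

For $e$ central and $j\le J$, let $w_j(e)$ be the total size of the $2j$ pieces nearest to $e$ along its path, $j$ on each side. The $j$-th $k$-bridge on the side $C'$ is a bridge of $C'$, and its side in $C'$ containing $y'$ has at most $w_j(e)$ vertices. The same holds for $C''$. Hence $h_C(e)\ge\sum_{j\le J}1/w_j(e)$. Each piece is counted in $w_j(e)$ for at most $2j$ edges $e$, so $\sum_ew_j(e)\le2jn$. By the Cauchy--Schwarz inequality,
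\[
\sum_eh_C(e)\ge\sum_{j\le J}\frac{m^2}{2jn}\ge\frac{m^2\log J}{2n}.
\]
Thus $m\le(2\log J)^{-1/2}(n+\sum_eh_C(e))$. \qed

\paragraph{Proof of Proposition~\ref{diff}.}
For a cluster $C$ of $\eta$, put
\[
g(\eta,C)=\mathbb E[f\mid\eta,\ C\text{ black}]-\mathbb E[f\mid\eta,\ C\text{ white}]\ge0,
\]
and define
\[
I=\nu_p\Big[\sum_Cg(\eta,C)\Big],\qquad N=\nu_p\Big[\sum_C|C|\,g(\eta,C)\Big],\qquad b=\Delta/a^2.
\]
Russo's formula, applied given $\eta$, shows that $I=\partial_r\mu^G_{p,r}[f]$.

\emph{Step 1: merging two clusters.} For an edge $e=\langle y',y''\rangle$, let $C',C''$ be the clusters of $y',y''$ in $\eta_e$, and let $n',n''$ be their sizes. Write
\[
g'=g(\eta_e,C'),\qquad g''=g(\eta_e,C''),\qquad g_e=g(\eta^e,C'\cup C'').
\]
None of these depends on the state of $e$. If $C'=C''$, the three numbers coincide. Otherwise let $f_{st}$ be the mean of $f$ given $\eta_e$ and given that $C',C''$ have colors $s,t$. Then $g_e=f_{11}-f_{00}$, and
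\[
g''=r(f_{11}-f_{10})+(1-r)(f_{01}-f_{00}),\qquad g_e-g'=(1-r)(f_{11}-f_{10})+r(f_{01}-f_{00}).
\]
In all cases, therefore,
\begin{equation}\label{merge}
g'\le g_e\le g'+g''/a,
\end{equation}
and likewise with $g'$ and $g''$ exchanged. Since $e$ is closed with probability at least $a$, every function $\Psi\ge0$ satisfies
\begin{equation}\label{close}
\frac1a\sum_e\nu_p\big[\Psi(\eta_e,C',y')+\Psi(\eta_e,C'',y'')\big]\le b\,\nu_p\Big[\sum_C\sum_{y\in C}\Psi(\eta,C,y)\Big].
\end{equation}
In particular $\sum_e\nu_p[g_e]\le bN$.

If $C'\ne C''$, opening $e$ changes the conditional mean of $f$ by $r(1-r)(f_{11}-f_{10}-f_{01}+f_{00})$, which is at most $g_e$ in absolute value. If $C'=C''$, it changes nothing. Hence $|\partial_p\mu^G_{p,r}[f]|\le bN$, and it suffices to prove that $N\le KI$.

A cluster $C$ has at least $|C|-1$ open edges, so $N-I\le p\sum_e\nu_p[g_e]\le pbN$. This settles the case $p\le1/(2b)$. From now on we assume $1/p\le2b$.

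\emph{Step 2: the entropy bound.} Apply Lemma~\ref{entropy} to $u_x=(g(\eta,C_x)/|C_x|)^{1/2}$ and sum over $x$. An edge with $C'=C''$ contributes nothing, and we obtain
\[
\lambda N\le I+\tfrac12\sum_e\nu_p\big[\one_{\{C'\ne C''\}}\mathcal D_e\big],
\]
where, with $n=n'+n''$,
\[
\mathcal D_e=\Big(\sqrt{g_en'/n}-\sqrt{g'}\Big)^2+\Big(\sqrt{g_en''/n}-\sqrt{g''}\Big)^2.
\]
We use the bounds $(\sqrt s-\sqrt t)^2\le|s-t|\le\max(s,t)$ and \eqref{merge}. They show that each of the two squares is at most $g_e$, and also at most $g''/a+g'n''/n$. If $n''\le k$, or symmetrically if $n'\le k$, it follows that
\[
\mathcal D_e\le\frac{2k}a\Big(\frac{g'}{n'}+\frac{g''}{n''}\Big).
\]
We sum this bound using \eqref{close}. For the remaining edges we use $\mathcal D_e\le2g_e$, and note that $e$ is a $k$-bridge in $\eta^e$. Viewing each cluster as a graph with its open edges, we get
\begin{equation}\label{almost}
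\lambda N\le(1+kb)I+\frac1p\,\nu_p\Big[\sum_Cg(\eta,C)\beta_k(C)\Big].
\end{equation}

\emph{Step 3: $k$-bridges are rare.} By \eqref{merge}, \eqref{close} and \eqref{Hsum},
\begin{align*}
\nu_p\Big[\sum_Cg(\eta,C)\sum_{e\text{ bridge of }C}h_C(e)\Big]
&=p\sum_e\nu_p\big[\one_{\{C'\ne C''\}}\,g_e\min(H_{C'}(y'),H_{C''}(y''))\big]\\
&\le\frac1a\sum_e\nu_p\big[g'H_{C'}(y')+g''H_{C''}(y'')\big]\le2bN.
\end{align*}
By Lemma~\ref{bridges}, the last term of \eqref{almost} is thus at most $2b(1+2b)\varepsilon_kN$. Choose $k$, depending only on $b$ and $\lambda$, so that this is at most $\lambda N/2$. Then $N\le2(1+kb)I/\lambda$. \qed

\section{The limit of $r_c^{\Z^2}(p)$ at $p=1/2$}\label{seclim}

From now on $G=\Z^2$, and $p<1/2$ is close enough to $1/2$ for $L=L(p)$ to be large. The letters $c,K$ denote positive absolute constants that may change from line to line.

Let $A_n$ be the event that a black path joins $\Lambda_{2n}$ to $\partial\Lambda_{3n}$. We first show that $A_n$ is unlikely slightly below $r=1/2$, uniformly in $p$.

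\begin{Proposition}\label{threshold}
There is $\gamma>0$ such that, for all integers $M\ge K$ and $r=1/2-M^{-\gamma}$, we have $\mu_{p,r}(A_{ML})\le KM^{-\gamma}$.
\end{Proposition}

When $A_n$ fails, duality gives only a white circuit that may take diagonal steps. The main point is that, for large $L$, these steps can be avoided. For $S\subset\Z^2$, let $\partial^+S$ be the set of vertices outside $S$ with a neighbor in $S$.

\begin{Proposition}\label{circuit}
Let $r\le1/2$ and $n\ge L$, and let $S$ be connected with $\Lambda_n\subset S\subset\Lambda_{3n}$. Consider the DaC model on $\Z^2\setminus S$, conditioned on $\partial^+S$ being white. With probability at least $1-K(n/L)^2L^{-c}$, there is a white nearest-neighbor circuit in $\Lambda_{4n}$ that surrounds $S$.
\end{Proposition}

\paragraph{Proof of Theorem~\ref{limit}.}
The lower bound is in \cite{BCM}. For the upper bound we may assume that $p$ is close to $1/2$. Let $M=\lfloor L^\beta\rfloor$, where $\beta>0$ is so small that $M^2L^{-c}\to0$ for the constant $c$ of Proposition~\ref{circuit}. Put $n=ML$ and $r=1/2-M^{-\gamma}$.

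Let $\mathcal S$ be the smallest set that contains the bond clusters meeting $\Lambda_n$ and contains every black vertex adjacent to it. It is a connected union of bond clusters. By (K2) and Proposition~\ref{threshold}, $\mathcal S\subset\Lambda_{3n}$ with probability tending to $1$ as $p\uparrow1/2$.

The event $\{\mathcal S=S\}$ is the intersection of two events. The first concerns the colors in $S$ and the edges with an endpoint in $S$, and requires the edges leaving $S$ to be closed. The second is that $\partial^+S$ is white. So, given $\mathcal S=S$, the coloring outside $S$ has the law in Proposition~\ref{circuit}.

Hence the following event has probability tending to $1$: a white circuit in $\Lambda_{4n}$ surrounds $\Lambda_n$, and all bond clusters meeting $\Lambda_{4n}$ have diameter less than $n$. Its translates by $n\Z^2$ have a bounded range of dependence, so by (R3) they percolate for $p$ close to $1/2$.

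Take an infinite path of such translates, with one circuit for each. Replace each circuit by one of the family whose interior contains its interior and is maximal; this is possible since the diameters are bounded. Consecutive circuits then have overlapping interiors and are not strictly nested, so they intersect. Thus white percolates. Exchanging the colors gives $r_c(p)\le1/2+M^{-\gamma}$, and \eqref{kesten} concludes the proof. \qed

\paragraph{Proof of Proposition~\ref{threshold}.}
We use (R6) in the manner of \cite{DRT}. Let $n=ML$ and $r\le1/2$, and let $\gamma\in(0,1/4)$ be a constant chosen below. Let $\mathcal G$ be the event that all bond clusters meeting $\Lambda_{10n}$ have diameter at most $M^\gamma L$. By (K2), $\nu_p(\mathcal G^c)\le M^{-10}$ for large $M$.

\emph{Step 1: black arms.} A black horizontal crossing of a square excludes a white vertical one, so it has probability at most $1/2$. Apply (R4) and (R5) to the edges with two black endpoints. A rectangle of fixed aspect ratio is then crossed in the short direction with probability at most $1-c$. By (R4) applied to four rectangles, $\mu_{p,r}(A_s)\le1-c$ for all large $s$.

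On $\mathcal G$, the colors in a subset of $\Lambda_{10n}$ can be computed from the variables within distance $M^\gamma L+1$ of it. Using $c\log M$ well-separated annuli, we find $c_1\in(0,1/4]$, independent of $\gamma$, such that
\begin{equation}\label{arm}
\mu_{p,r}\big(\text{a black path joins }x+\Lambda_{M^{1/2}L}\text{ to }x+\partial\Lambda_{M^{3/4}L}\big)\le KM^{-c_1}\qquad(x\in\Lambda_{4n}).
\end{equation}
Set $\gamma=c_1/4$. We now work with the model on the finite graph $\Lambda_{4n}$, whose colors agree with the previous ones in $\Lambda_{3n}$ on $\mathcal G$. Let $\vartheta(r)$ be the probability of $A_n$ in this model.

\emph{Step 2: revealment.} Partition $\Lambda_{4n}$ into at most $KM^2$ blocks of side at most $L$. The variable attached to a block $B$ consists of the $\kappa_v$ for $v\in B$ and the states of the edges whose left or lower endpoint lies in $B$.

Choose $k$ uniformly in $\{2n,\dots,3n\}$ and explore the black components in $\Lambda_{3n}$ that meet $\partial\Lambda_k$. To learn the color of a vertex, reveal the blocks within distance $1$ of its bond cluster. This determines $A_n$. A given block lies within distance $2M^{3/4}L$ of $\partial\Lambda_k$ with probability at most $KM^{-1/4}$. Otherwise it is revealed only if $\mathcal G$ fails or an arm as in \eqref{arm} occurs around it. So all revealments are at most $KM^{-4\gamma}$.

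\emph{Step 3: influences.} Call a set of vertices \emph{pivotal} if $A_n$ occurs when the set is made black and fails when it is made white. Let $T$ be the union of the bond clusters that come within distance $1$ of $B$. Resampling $B$ changes neither $T$ nor the colors outside $T$, so $\operatorname{Inf}_B\le\mathbb P(T\text{ is pivotal})$. If $B$ misses $\Lambda_{7n/2}$, this is at most $M^{-10}$.

For the other blocks, take an independent bond configuration $\eta'$. By (K1), with probability at least $c$ it has an open circuit in the annulus with radii $2L,4L$ around a vertex of $B$. Let $\sigma$ be the innermost such circuit. Let $\eta''$ equal $\eta'$ on and inside $\sigma$, and equal $\eta$ outside. Given that $\sigma$ exists, $\eta''$ has law $\nu_p$ conditioned on the existence of such a circuit. The clusters of $\eta''$ lying outside $\sigma$ are clusters of $\eta$, and we keep their colors. We color the other clusters afresh. All vertices outside $\sigma$ whose $\eta$-cluster meets $\sigma$, and in particular those of $T$, belong to the $\eta''$-cluster $C_\sigma$ of $\sigma$.

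Suppose that $T$ is pivotal in the original coloring. If $C_\sigma$ is black, the crossing obtained by making $T$ black can be rerouted along $\sigma$, so $A_n$ occurs. If $C_\sigma$ is white, a black crossing would lie outside $\sigma$, avoid $T$ and be black in the original coloring, which is impossible. So $C_\sigma$ is pivotal, and
\[
\operatorname{Inf}_B\le K\,\mathbb P(\text{some bond cluster within distance $5L$ of $B$ is pivotal}).
\]
On $\mathcal G$, a cluster is this close to at most $KM^{2\gamma}$ blocks. The expected number of pivotal clusters is $\vartheta'(r)$. Hence $\sum_B\operatorname{Inf}_B\le KM^{2\gamma}\vartheta'+KM^{-8}$.

Since $1-\vartheta\ge c$, (R6) gives $\vartheta\le KM^{-2\gamma}\vartheta'+KM^{-8}$ for $r\le1/2$. Integrating over $[1/2-M^{-\gamma},1/2]$ yields $\vartheta(1/2-M^{-\gamma})\le KM^{-\gamma}$. \qed

\section{White circuits around a conditioned boundary}\label{seccirc}

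In this section we prove Proposition~\ref{circuit}. The bond clusters meeting $\partial^+S$ form a white layer around $S$, and a gap in this layer forces two dual arms. We exchange one of them for an open arm, which produces an interface, and we show that interfaces approach $S$ at only a bounded number of places on average. The colors of the remaining clusters then provide a small extra factor.

The exchange is an approximate form of color switching \cite{ADA}. A related count for the lowest crossing in a half-plane appears in \cite{BJ}.

\subsection{Removing the conditioning}

Let $\mathbb Q$ be the law obtained by performing bond percolation on $\Z^2\setminus S$, making the clusters that meet $\partial^+S$ white, and coloring the others as usual. The next lemma, a relative of the edge domination lemma in \cite{BCM}, shows that it suffices to prove Proposition~\ref{circuit} under $\mathbb Q$.

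\begin{Lemma}\label{forced}
Every decreasing event $F$ depending on finitely many colors satisfies
\[
\mu_{p,r}^{\Z^2\setminus S}(F\mid\partial^+S\text{ is white})\ge\mathbb Q(F).
\]
\end{Lemma}

\paragraph{Proof.}
Let $X=\mathbb Q(F\mid\eta)$, and let $Y=(1-r)^k$, where $k$ is the number of clusters meeting $\partial^+S$. The left side equals $\nu_p[XY]/\nu_p[Y]$. Explore the clusters meeting $\partial^+S$ one edge at a time. Each revealed edge has an endpoint already joined to $\partial^+S$, so opening it can only increase $X$ and $Y$, whatever the states of the unrevealed edges. The increments of the martingales associated with $X$ and $Y$ therefore have the same sign. The exploration terminates and determines $Y$, so $\operatorname{Cov}(X,Y)\ge0$. \qed

\subsection{Tiles and channels}

Tile the plane with octagons centered at the vertices of $\Z^2$ and of its dual, and squares centered at the midpoints of the edges. Tiles are closed and have diameter less than $1$, and exactly three meet at each corner. We call their sides \emph{segments}.

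The octagons of $\Z^2$ and the squares of open edges are \emph{open}; all other tiles are \emph{dual}. An open or dual path is a chain of touching tiles of that kind, which we identify with a curve through their interiors. An \emph{interface} is a path of segments separating open tiles from dual ones. Translating by $(1/2,1/2)$ and exchanging open and dual turns $\nu_p$ into $\nu_{1-p}$.

Let $B(z,t)$ be the union of the tiles meeting the disk with center $z$ and radius $t$, with any holes filled. A \emph{quad} is a Jordan domain made of tiles, whose boundary is divided into an inner end, a left side, an outer end and a right side. A \emph{lengthwise} crossing joins the ends and a \emph{crosswise} crossing joins the sides. For any partition of the tiles into two kinds, there is either a lengthwise crossing of the first kind or a crosswise crossing of the second, but not both. A \emph{subquad} is the region between two crosscuts made of segments, each joining the two sides.

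A \emph{channel of type} $(z,s,t)$ is a quad whose inner and outer ends lie on $\partial B(z,s)$ and $\partial B(z,t)$. It need not be contained in the annulus. If $s+2<s'<t'-2$ and $t'+2<t$, it has a subquad that is a channel of type $(z,s',t')$. Indeed, a curve separating the ends contains a crosscut that separates them.

Let $\hat S$ be the union of the octagons of $S$ and the squares of the edges with an endpoint in $S$. Let $\Omega$ be the unbounded component of its complement. Then $\Gamma=\partial\Omega$ is a Jordan curve. No square of $\Omega$ touches $\Gamma$, and every open tile of $\Omega$ touching $\Gamma$ is the octagon of a vertex of $\partial^+S$.

\subsection{Exchanging a dual crossing for an open one}

The first lemma is a version of the continuity estimate of Schramm and Smirnov \cite{SS}.

\begin{Lemma}\label{contact}
Let $0<\theta<1$ and $10/\theta\le\rho\le L$. Let $Q'$ be a subquad of $Q$ such that every curve in $Q$ from $Q'$ to an end of $Q$ has diameter at least $\rho$. Let $U$ be the set of tiles joined to the left side of $Q$ by a curve in $Q$ of length at most $\theta\rho$. Consider $\nu_p$, possibly with a deterministic set of tiles declared open. The probability that $Q$ has a lengthwise dual crossing while $Q'$ has none avoiding $U$ is at most $K\theta^c$.
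\end{Lemma}

\paragraph{Proof.}
We may assume that $\theta$ is small. In $Q'$, treat the right side as open and the inner end as dual, and explore the interface $\lambda$ from their common corner. Stop when it reaches the outer end of $Q'$, or when its distance within $Q$ to the left side drops to $\theta\rho+1$. In the first case, the dual tiles along $\lambda$ contain a lengthwise crossing of $Q'$ avoiding $U$.

In the second case, let $\alpha$ be a shortest curve in $Q$ from the tip to the left side. It meets $\lambda$ only at the tip. The curve $\lambda\cup\alpha$ separates the ends of $Q$, and the revealed dual tiles not meeting $\alpha$ lie on its inner side. Resample the revealed squares to obtain an auxiliary configuration, independent of the exploration. By (K1), with probability at least $1-K\theta^c$ it has an open circuit around the tip, between distances $2\theta\rho$ and $\rho/4$.

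Follow a lengthwise dual crossing of $Q$ from the outer end. It cannot cross $\lambda$, so it first meets $\lambda\cup\alpha$ on $\alpha$. Before that it must share a tile with the circuit. This tile is dual, but it is open in the auxiliary configuration, so it is a revealed dual tile. This is impossible on the outer side of $\lambda\cup\alpha$. \qed

\begin{Lemma}\label{switch}
For every $\delta\in(0,10^{-4})$ there is $\rho_*\ge100$ with the following property. Let $\rho\ge\rho_*$ and $R=\rho/\delta\le L/\rho_*$. Every channel $D$ of type $(z,2\rho,R)$ has a subquad $D_4$, which is a channel of type $(z,10\rho,R-8\rho)$, such that
\[
\nu_p(D\text{ has a lengthwise dual crossing})\le\nu_p(D_4\text{ has a lengthwise open crossing})+\delta^2.
\]
\end{Lemma}

\paragraph{Proof.}
Choose successive subquads $D=D_0\supset D_1\supset\dots\supset D_4$, with $D_i$ of type $(z,(2+2i)\rho,R-2i\rho)$. Every curve in $D_i$ from $D_{i+1}$ to an end of $D_i$ has diameter at least $\rho$. Let $q$ be the left side of the claimed inequality. Let $\theta$ be small, and take $\rho_*\ge100/\theta$.

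Apply Lemma~\ref{contact} to $D_1\subset D_0$. Then apply its mirror image to $D_2\subset D_1$, with the set $U$ of the first application declared open. By (K1), a dual path from $B(z,6\rho)$ leaves $B(z,R/\theta)$ with probability at most $K\theta^c$. So, with probability at least $q-K\theta^c$, there is a lengthwise dual crossing of $D_2$ inside $B(z,R/\theta)$ at distance at least $\theta\rho$ from $\partial D$.

Translate by $(1/2,1/2)$ and exchange open and dual. Under $\nu_{1-p}$, with at least the same probability, there is a lengthwise open crossing of $D_3$ inside $B(z,2R/\theta)$ whose tiles are at distance at least $\theta\rho/2$ from $\partial D$.

Let $E$ be the set of squares of $D_4$ inside $B(z,2R/\theta)$ and at distance at least $\theta\rho/2$ from $\partial D$. Let $P_t$ be the product measure with parameter $t$ on $E$, $p$ on the other squares of $D_4$, and $1-p$ elsewhere. Let $F$ be the event that $D_3$ has a lengthwise open crossing. Then
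\[
P_{1-p}(F)\ge q-K\theta^c,\qquad P_p(F)\le\nu_p(D_4\text{ has a lengthwise open crossing}).
\]
The disk of radius $\theta\rho/2$ around a square of $E$ lies in $D_3$. So if this square is pivotal for $F$, it has four alternating arms to distance $\theta\rho/4$. By Russo's formula, (K3) and \eqref{kesten},
\[
P_{1-p}(F)-P_p(F)\le K(1-2p)(R/\theta)^2\pi(\theta\rho/4)\le K\delta^{-2}\theta^{-4}(\rho/L)^c.
\]
Choose first $\theta$ and then $\rho_*$ so that both errors are at most $\delta^2/2$. \qed

\subsection{Counting interfaces}

Let $\delta,\rho,R$ be as in Lemma~\ref{switch}. The constants $c,K$ below do not depend on $\delta$. Let $Z_\rho$ be the set of points of $\rho\Z^2$ within distance $\rho$ of $\Gamma$. For $z\in Z_\rho$, let $\mathcal I_\rho(z)$ be the event that an interface contained in the open set $\Omega$ joins $B(z,10\rho)$ to $\partial B(z,R-8\rho)$. The trapping argument in the next proof is of the kind used in \cite{KS}.

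\begin{Lemma}\label{count}
The sum of $\nu_p(\mathcal I_\rho(z))$ over the points $z\in Z_\rho$ in any disk of radius $R$ is at most $K$.
\end{Lemma}

\paragraph{Proof.}
By splitting into a bounded number of families, it suffices to sum over a set $Z\subset Z_\rho$ whose points are at mutual distance at least $100\rho$ and within distance $R/100$ of one point $y$. Put $B=B(y,R/4)$. For each segment $e$ entering $B$ from its boundary, let $\lambda_e$ be the interface starting with $e$, if there is one, stopped on touching $\hat S$ or returning to $\partial B$. Let $N_e$ be the number of $z\in Z$ such that $\lambda_e$ visits $B(z,10\rho)$. The sum to be bounded is at most $\sum_e\nu_p[N_e]$.

If $N_e\ge1$ for $k$ segments $e$, then $k$ disjoint interfaces cross the annulus $B\setminus B(y,R/50)$, and hence so do at least $k/2$ disjoint open paths. By (K1) and the BK inequality, $\sum_e\nu_p(N_e\ge1)\le K$. It remains to prove that $\nu_p[N_e]\le K\nu_p(N_e\ge1)$. This follows from the next claim, which makes the tail of $N_e$ geometric.

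\emph{Claim.} Explore $\lambda_e$ alone until it first touches $B(z,10\rho)$. With conditional probability at least $c$, it then touches $\hat S$ before leaving $B(z,50\rho)$.

Extend the explored curve inside $B(z,10\rho)$ to $\hat S$, and then inside $\hat S$ to $\partial B$. This is possible since $\hat S$ is connected, meets $B(z,10\rho)$ and is not contained in $B$. The resulting crosscut divides $B$ into two parts. One part, $B^{\rm o}$, contains all revealed open tiles; the other, $B^{\rm d}$, contains all revealed dual tiles.

Resample the revealed squares, and give independent states to the squares of $\hat S$. By (K1), with probability at least $c$ this auxiliary configuration has both an open and a dual circuit around $z$ between radii $11\rho$ and $49\rho$. The part of the open circuit in $B^{\rm o}$ is open in the true configuration, and the part of the dual circuit in $B^{\rm d}$ is dual. A later crossing of this annulus by $\lambda_e$ would avoid the crosscut, so it would lie in $B^{\rm o}$ or in $B^{\rm d}$. It would then cross an open or a dual path, which an interface cannot do. \qed

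\subsection{Blocking the channels}

Call a tile outside $\hat S$ \emph{white} if it is the octagon of a white vertex or the square of an edge with two white endpoints.

Let $Q$ be a channel of type $(z,2\rho,R)$, with $z\in Z_\rho$, whose sides lie on $\Gamma$ and whose ends are crosscuts of $\Omega$. Let $W_1$ and $W_2$ be the sets of tiles joined by an open path in $Q$ to the left and right side respectively. Under $\mathbb Q$ these tiles are white. We say that $Q$ is \emph{blocked} if one of the following holds:
\begin{itemize}
\item $W_1$ and $W_2$ intersect, or a square of $Q$ touches both;
\item some white bond cluster whose tiles lie in the interior of $Q$ is joined to each of $W_1$ and $W_2$ by a square.
\end{itemize}
A blocked channel has a white crosswise crossing. Channels with no tile in common are blocked independently.

\begin{Lemma}\label{block}
We have $\mathbb Q(Q\text{ is not blocked})\le K\delta^c\big(\nu_p(\mathcal I_\rho(z))+\delta^2\big)$.
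\end{Lemma}

\paragraph{Proof.}
Let $\hat W_i$ be $W_i$ together with the squares of $Q$ that touch it. Reveal $\hat W_1$. If $W_1$ reaches the right side, then $Q$ is blocked. Otherwise let $D$ be the component of $Q\setminus\hat W_1$ along the right side. It is a channel of the same type, and its squares are unrevealed. An open tile of $D$ cannot touch $W_1$ or the left side of $Q$. So it can touch the left side of $D$ only along the square of a closed edge adjacent to $W_1$. It follows that $Q$ is blocked unless $D$ has a lengthwise dual crossing.

Suppose that $D$ has such a crossing. Reveal $\hat W_2$, and let $D'$ be the component of $D\setminus\hat W_2$ along the left side of $D$. This is again a channel of the same type with unrevealed squares. Complete its configuration independently to the whole plane.

Take $c\log(1/\delta)$ disjoint annuli around $z$ between radii $3\rho$ and $R/2$, each of large fixed modulus. By (K1), each contains, independently and with probability at least $c$, an open circuit lying between two dual circuits. Such an open circuit contains a crosswise crossing of $D'$. The dual circuits keep the bond cluster of this crossing away from the ends, and make the clusters obtained from different annuli distinct. Each of these clusters lies in the interior of $Q$, is joined by squares to $W_1$ and $W_2$, and is white with probability at least $1/2$. So $Q$ remains unblocked with conditional probability at most $K\delta^c$. With Lemma~\ref{switch}, we obtain
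\[
\mathbb Q(Q\text{ is not blocked})\le K\delta^c\big(\nu_p(D\text{ exists and }D_4\text{ has a lengthwise open crossing})+\delta^2\big).
\]

Finally, take a lengthwise open crossing of $D_4$ and its open component in $D_4$. The left boundary of this component contains a path of segments joining the ends of $D_4$. This path is an interface, because wherever it follows the left side of $D$, the tile beyond is the square of a closed edge. It avoids the left side of $Q$ by the first paragraph, and the crossing separates it from the right side. So it lies in $\Omega$, and $\mathcal I_\rho(z)$ occurs. \qed

\paragraph{Proof of Proposition~\ref{circuit}.}
By Lemma~\ref{forced}, we may work under $\mathbb Q$. Let $\phi_\rho(z)$ be the bound in Lemma~\ref{block}. A disk of radius $R$ contains at most $K\delta^{-2}$ points of $Z_\rho$. By Lemma~\ref{count}, we can therefore fix an absolute constant $\delta$ such that
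\begin{equation}\label{half}
\sum_{z\in Z_\rho,\ |z-y|\le R}\phi_\rho(z)\le\frac12\qquad\text{for every }y.
\end{equation}
This also fixes $\rho_*$. Put $\rho_j=\delta^jL/\rho_*$, and let $J$ be the largest index with $\rho_J\ge\rho_*$. We may assume that $L$ is large, so that $J\ge c\log L$.

Let $w$ be the midpoint of a segment of $\Gamma$, and let $z_j=z_j(w)$ be a point of $\rho_j\Z^2$ nearest to $w$. Then $z_j\in Z_{\rho_j}$ and $|z_{j+1}-z_j|\le0.8\rho_j$. So the sets
\[
B(z_1,\rho_0)\supset B(z_1,2\rho_1)\supset B(z_2,\rho_1)\supset B(z_2,2\rho_2)\supset\dots\supset B(z_J,2\rho_J)\ni w
\]
are strictly nested. On their boundaries, choose successive crosscuts of $\Omega$, the first separating $w$ from infinity and each later one separating $w$ from its predecessor. They delimit disjoint channels $Q_1(w),\dots,Q_J(w)$ with sides on $\Gamma$, where $Q_j(w)$ has type $(z_j,2\rho_j,\rho_{j-1})$.

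Suppose that no white circuit in $\Lambda_{4n}$ surrounds $S$. By duality, a chain of non-white tiles of $\Omega$ leads from some segment of $\Gamma$, with midpoint $w$, to the outside of $[-7n/2,7n/2]^2$. It crosses every $Q_j(w)$ lengthwise, so none of these channels is blocked. By independence and Lemma~\ref{block}, the probability that the circuit is missing is at most
\[
\sum_w\prod_{j=1}^J\phi_{\rho_j}(z_j(w)).
\]
Since $\rho_J\le\rho_*/\delta$, each value of $z_J$ comes from at most $K$ points $w$. There are at most $K(n/L)^2$ possible values of $z_0$. Summing successively over $z_J,\dots,z_1$ with \eqref{half}, we bound the display by $K(n/L)^22^{-J}\le K(n/L)^2L^{-c}$. \qed

\end{document}
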